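\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\begin{document}
\begin{center}
{\bf Integrals of motion for the Schwarzschild solution in R-spacetime\\ and for sources of variable mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We determine all integrals of motion, algebraic in the velocities and of any degree, for a test particle near a spherical source whose strength is an arbitrary analytic function of time. In classical mechanics there are five, four or three independent integrals. There are five only for the law $G\propto1/t$ of $R$-spacetime and for constant $G$. There are four only for the laws obtained by a projective change of time from the Schwarzschild--(anti-)de~Sitter metrics in Beltrami coordinates. For every other law only the angular momentum survives. In general relativity we prove that the radiating (Vaidya) extension of the Schwarzschild solution in $R$-spacetime has no irreducible Killing tensor of any rank when its mass is not constant. Its Hamilton--Jacobi equation then separates in no coordinate system.

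\section{Metrics with constant and variable mass in R-spacetime}

The Schwarzschild--anti-de~Sitter metric is
\begin{equation}
ds^2=f\,dT^2-f^{-1}d\rho^2-\rho^2d\Omega^2,\qquad f=1+\frac{\rho^2}{R^2}-\frac{2M}{\rho}.\label{ads}
\end{equation}
Angsachon and Manida \cite{AM} pass to the Beltrami coordinates given by $T=R\arctan(ct/R)$ and $\rho=r[1+(c^2t^2-r^2)/R^2]^{-1/2}$. They put $g=Mc$ and keep the leading terms as $c\to\infty$, which gives
\begin{equation}
ds^2=\frac{R^4f}{c^2t^4}dt^2-\frac{R^2(t\,dr-r\,dt)^2}{c^2t^4f}-\frac{R^2r^2}{c^2t^2}d\Omega^2,\qquad f=1-\frac{2gt}{rR}.\label{R}
\end{equation}
They separate the Hamilton--Jacobi equation for (\ref{R}) and find adiabatic invariants of its classical limit. That limit is the case $\mu=gR/t$ of the equation
\begin{equation}
\ddot{\mathbf r}=-\mu(t)\,\mathbf r/r^3.\label{gyl}
\end{equation}
We ask for which time dependence of the source this solvability persists. Throughout, $\mu$ is positive and analytic on an interval.

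The known cases come from Mestschersky's substitution \cite{Me}. With $\mathbf r=y(t)\mathbf x$, $dt=y^2d\tau$ and a prime for $d/d\tau$, equation (\ref{gyl}) becomes
\begin{equation}
\mathbf x''=-y\mu\,\mathbf x/x^3-y^3\ddot y\,\mathbf x.\label{sub}
\end{equation}
Define
\[
\sigma=1/\mu,\qquad \kappa=\sigma^3\ddot\sigma .
\]
Since $2\dot\kappa=\sigma^2\,d^3(\sigma^2)/dt^3$, the function $\kappa$ is constant exactly when $\sigma^2$ is a polynomial of degree at most two. In that case the choice $y=\sigma$ gives $\mathbf x''=-\mathbf x/x^3-\kappa\mathbf x$. This is the Newtonian limit of (\ref{ads}) for $\kappa>0$ and of its de~Sitter counterpart for $\kappa<0$. At finite $c$ the Beltrami coordinates give $\mu=gR(t^2+R^2/c^2)^{-1/2}$, while $R$-spacetime has $\kappa=0$; see \cite{V,DGH,GP} for these correspondences. Besides $\mathbf L=\mathbf r\times\dot{\mathbf r}$ we then have the exact integrals
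\begin{align}
\cE&=\tfrac12|\sigma\dot{\mathbf r}-\dot\sigma\mathbf r|^2-\frac{\sigma}{r}+\frac{\kappa r^2}{2\sigma^2}&&(\kappa=\text{const}),\label{E}\\
\mathbf A&=(\sigma\dot{\mathbf r}-\dot\sigma\mathbf r)\times\mathbf L-\mathbf r/r&&(\kappa=0).\label{A}
\end{align}
For $\kappa=0$ and $\cE<0$, the quantity $(-2\cE)^{-1/2}$ is the exact form of the adiabatic invariant $(I_r+I_\varphi)/m$ of \cite{AM}. Katzin and Levine \cite{KL}, Leach \cite{Le}, and Mitsopoulos and Tsamparlis \cite{MT} classified the integrals of (\ref{gyl}) of degree at most two in the velocities. We know of no classification for arbitrary degree.

For the relativistic problem, note that (\ref{R}) is the ordinary Schwarzschild metric in the coordinates $T=-R^2/(ct)$, $\rho=Rr/(ct)$. Let $ds_R^2$ be the flat metric (\ref{R}) with $g=0$, and let $v=T+\rho=R(r-R)/(ct)$. The extension to a source of variable mass $M(v)$ is Vaidya's solution \cite{Va},
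\begin{equation}
ds^2=ds_R^2-\frac{2ctM(v)}{Rr}\,dv^2=\Bigl(1-\frac{2M(v)}{\rho}\Bigr)dv^2-2\,dv\,d\rho-\rho^2d\Omega^2.\label{vai}
\end{equation}
For constant $M$ it is locally isometric to (\ref{R}). The form written describes accretion, and its time reverse, which has the same integrals, describes a radiating star. We take $M$ positive and analytic. Killing tensors of low rank have been studied for other pure radiation metrics \cite{KS}; we know of no result for (\ref{vai}) covering all ranks.

By an \emph{integral} we mean an analytic function on some open part of the phase space that is constant along the motion. It may depend on time. It is \emph{algebraic} if it is an algebraic function of the velocities, with coefficients depending in any analytic way on time and position. ``A function of'' given integrals means functionally dependent on them.

Two reductions apply to both problems. First, differentiating the monic minimal polynomial of an algebraic integral along the motion shows that its coefficients are integrals. So it suffices to treat integrals rational in the velocities. Second, each level set of $\mathbf L\ne0$ consists of motions in one plane through the centre. So it suffices to treat the restriction to a generic such plane, with polar angle $\varphi$ and angular momentum $L$.

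The proofs borrow three classical ideas: factoring a rational integral (Bruns and Painlev\'e \cite{B}), passing to leading coefficients (Ziglin \cite{Z}), and comparing weights with the exponents of a self-similar solution (Yoshida \cite{Y}). The main step is to force the strength of the source to be a power of a polynomial, and then to study the integral at a complex root of that polynomial.

\section{Exact invariants in the limit of classical mechanics}

With $p=\dot r$, the derivative along a plane motion (\ref{gyl}) is
\begin{equation}
D+\frac{L}{r^2}\partial_\varphi+\frac{L^2}{r^3}\partial_p,\qquad D=\partial_t+p\,\partial_r-\frac{\mu}{r^2}\partial_p.\label{DL}
\end{equation}
Expansion of an integral in powers of $L$ will lead to the equation
\begin{equation}
DG=b/r^2,\qquad b\in\mathbb C,\label{G}
\end{equation}
where $G$ is rational in $p$ with coefficients meromorphic in $(t,r)$. The coefficients of the expansion $G=\sum_{k\le n}a_kp^k$ at $p=\infty$ satisfy
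\begin{equation}
\partial_ra_{k-1}=-\partial_ta_k+(k+1)\mu r^{-2}a_{k+1}+b\,r^{-2}\delta_{k,0}.\label{rec}
\end{equation}
Let $K$ be the field of complex-valued meromorphic functions of $t$ on an interval, which we shrink when needed. The ring $\cP=K[r^{\pm1},p]$ has unique factorization, and its units are the nonzero elements $k(t)r^j$.

\begin{lemma}\label{l1}
Every such solution of (\ref{G}) lies in $K(r,p)$.
\end{lemma}
\begin{proof}
By (\ref{rec}) and descending induction, $a_k\in K[r^{\pm1},\ell]$ with $\ell=\log r$. The numerator and denominator of $G$ are found from the $a_k$ by solving a linear system, so $G\in K(r,\ell,p)$.

To remove $\ell$ we use collision orbits. Put $r=u^2$, $E=p^2/2-\mu/r$ and $p=W/u$, where $W=(2\mu+2Eu^2)^{1/2}$. The radial motion obeys
\[
dt/du=2u^2/W,\qquad dE/du=-2\dot\mu/W .
\]
This system is analytic at $u=0$, so the solutions starting there fill an open set. Along them $t,r,p$ are meromorphic in $u$. The form $dt/r^2=2\,du/(u^2W)$ has no residue, because $W=W(0)+O(u^2)$. By (\ref{G}), $G$ is therefore meromorphic in $u$ along a generic such solution. If $G$ depended on $\ell$, then $\log u$ would be algebraic over the meromorphic germs at $u=0$, which is false.
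\end{proof}

The next two lemmas hold for any nonzero $\mu\in K$, real or complex.

\begin{lemma}\label{l2}
If $A\in\cP$ is nonzero and divides $DA$, then $D(UA)=0$ for some unit $U$.
\end{lemma}
\begin{proof}
Write $A=\sum_{k=0}^na_kp^k$ and $DA=\chi A$. The coefficient of $p^{n+1}$ shows that $a_n$ divides $\partial_ra_n$. Hence $a_n$ is a unit, and we may take $a_n=1$. Then $\chi=\partial_ra_{n-1}$.

In the grading $\deg r=\deg p=1$, the operator $D$ does not raise degrees, so $\chi$ contains no positive power of $r$. In the grading $\deg r=-2$, $\deg p=1$, it raises degrees by at most $3$, so $\chi$ contains no power below $r^{-1}$. A derivative has no $r^{-1}$ term. Thus $\chi\in K$, and we multiply by $\exp(-\int\chi\,dt)$.
\end{proof}

\begin{lemma}\label{l3}
A nonconstant solution $G\in\cP$ of (\ref{G}) has degree $n\ge1$ in $p$. Its leading coefficient is $Q=C\mu^{-n}$ with $C$ constant, and $Q$ is a polynomial in $t$ of degree at most $n$.
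\end{lemma}
\begin{proof}
By (\ref{rec}), $a_n=Q(t)$. If $n=0$, then $\dot Q=b/r^2$ and $G$ is constant. For $n\ge1$, induction gives $a_{n-j}=(-1)^jQ^{(j)}r^j/j!$ plus lower powers of $r$. Since $a_{-1}=0$, we get $Q^{(n+1)}=0$.

If $n=1$, the $r^{-2}$ term of (\ref{rec}) with $k=0$ gives $\mu Q=-b$. If $n\ge2$, the coefficient of $r$ in $a_{n-1}$ is $-\dot Q$, and that of $r^{-1}$ in $a_{n-2}$ is $-n\mu Q$. The right side of (\ref{rec}) with $k=n-2$ has no $r^{-1}$ term, so $n(\mu Q)^{\textstyle\cdot}=(n-1)\mu\dot Q$. This says that $\mu^nQ$ is constant.
\end{proof}

\begin{lemma}\label{l4}
If (\ref{G}) has a nonconstant solution rational in $p$, then $\kappa$ is constant.
\end{lemma}
\begin{proof}
By Lemma~\ref{l1}, $G=A/B$ with $A,B\in\cP$ coprime, and (\ref{G}) shows that $B$ divides $DB$. If $B$ is not a unit, Lemma~\ref{l2} supplies a nonconstant solution in $\cP$ with $b=0$. So we may assume $G\in\cP$, with $n$ and $Q$ as in Lemma~\ref{l3}.

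\emph{Choice of a root.} Apply (\ref{sub}) with $y=t-t_1>0$ and $\tau=-1/y$, where $Q(t_1)\ne0$. This preserves $\kappa$ and the form of (\ref{G}). It replaces $Q$ by $(-\tau)^nQ(t_1-1/\tau)$, so we may assume $\deg Q=n$. Write the multiplicities of the complex roots of $Q$ as $n\alpha_i$, so that $\sum\alpha_i=1$. If all $\alpha_i\ge\frac12$, then $\sigma^2\propto Q^{2/n}$ is quadratic and we are done. Suppose instead that a root $t_0$ has exponent $\alpha<\frac12$. Then $n\ge3$, and $\mu=\mu_0z^{-\alpha}(1+O(z))$ with $z=t-t_0$.

\emph{Passage to a power law.} Write $a_k=\sum_ja_{k,j}(t)r^j$. Equation (\ref{rec}) expresses $\dot a_{k,j}$ linearly through coefficients with larger $j$. So all $a_{k,j}$ are obtained by repeated quadratures and continue analytically towards $t_0$. There they are polynomials in $\log z$ whose coefficients are meromorphic in $z^{1/n}$. Put
\[
\beta=\frac{2-\alpha}{3},\qquad \delta=1-2\beta=\frac{2\alpha-1}{3}<0,
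\]
and give $z,r,p,\log z$ the weights $1,\beta,\beta-1,0$. The lowest part of $D$ has weight $-1$. It is the operator $D_*$ belonging to the law $\mu_0z^{-\alpha}$.

The term $Qp^n$ starts at weight $n\delta$, so the lowest weight $w$ in $G$ satisfies $w\le n\delta<\delta$. The right side of (\ref{G}) has weight $\delta-1>w-1$. Hence $D_*$ annihilates the part of $G$ of weight $w$, and also the coefficient of the highest power of $\log z$ in that part. This coefficient has the form $z^wF(\xi,\eta)$, where $\xi=rz^{-\beta}$, $\eta=pz^{1-\beta}$ and $0\ne F\in\mathbb C[\xi^{\pm1},\eta]$. In these variables $zD_*=z\partial_z+X$, so $XF=-wF$ with
\[
X=(\eta-\beta\xi)\partial_\xi+\bigl((1-\beta)\eta-\mu_0\xi^{-2}\bigr)\partial_\eta .
\]

\emph{An irreducible factor.} Since $w\ne0$, $F$ is not a multiple of a power of $\xi$. So it has an irreducible factor $h$ of degree $d\ge1$ in $\eta$, and $h$ divides $Xh$. Apply Lemma~\ref{l2} to $D_*$. After multiplying $h$ by a power of $\xi$, the ratio $Xh/h$ depends only on $z$. It is also a function of $(\xi,\eta)$, so it is a constant $\nu$. Thus $z^{-\nu}h$ is an integral of weight $-\nu$. By Lemma~\ref{l3} its leading term is $Cz^{\alpha d}p^d$, and
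\begin{equation}
j=\alpha d\ \text{ is a positive integer},\qquad \nu=-d\delta>0.\label{nu}
\end{equation}

\emph{The saddle.} The field $X$ vanishes at $\eta=\beta\xi$, $\xi^3=\mu_0/[\beta(1-\beta)]$. Its linearization there has trace $\delta$ and determinant $-\frac34(1-\delta^2)<0$, so its eigenvalues satisfy $\lambda_-<0<\lambda_+$. Since $\nu\ne0$, $h$ vanishes at this point.

By the Briot--Bouquet theorem, exactly two invariant analytic branches pass through such a saddle; they are smooth and tangent to the eigendirections \cite{IY}. As $h$ is square-free, it is locally an equation of one branch or a product of equations of both. Therefore $\nu$ equals $\lambda_+$, $\lambda_-$ or $\lambda_++\lambda_-=\delta$, and positivity leaves $\nu=\lambda_+$.

The characteristic equation now reads $\delta^2(4d^2+4d+3)=3$. The number $N=-3d\delta=d-2j$ is a positive integer, and
\[
N^2(4d^2+4d+3)=27d^2 .
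\]
Hence $N\le2$. For $N=1$ we get $23d^2-4d-3=0$, which has no positive integer root. For $N=2$ we get $11d^2-16d-12=0$, so $d=2$ and $j=0$. This contradicts (\ref{nu}).
\end{proof}

For constant $\kappa$, let $\cE_0$ be the integral (\ref{E}) at $L=0$.

\begin{lemma}\label{l5}
Let $\kappa$ be constant. The solutions of (\ref{G}) rational in $p$ with $b=0$ are the rational functions of $\cE_0$. A solution with $b\ne0$ exists only if $\kappa=0$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{l1} and~\ref{l2}, a solution with $b=0$ is a quotient of two solutions in $\cP$. Take a solution in $\cP$ of degree $n$ in $p$. In the grading $\deg r=-2$, $\deg p=1$, its top part is annihilated by $p\partial_r-\mu r^{-2}\partial_p$. In the variables $(E,p)$ this operator is $-\mu r^{-2}\partial_p$, so the top part is $k(t)E^a$ with an integer $a\ge0$. Its graded degree is at least that of $Qp^n$, and its degree in $p$ is at most $n$. Hence $2a=n$. By Lemma~\ref{l3}, subtracting a constant multiple of $\cE_0^a$ lowers the degree. The first claim follows by induction.

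Now let $b=1$ and $\kappa\ne0$, and use the variables $(\tau,x,x')$ with $y=\sigma$. Then $\partial_\tau G$ is an integral, hence a rational function $\psi(\cE_0)$. The function $S=G+x'-\tau\psi$ is rational in $(x,x')$ and independent of $\tau$. Along the motion, $dS/d\tau=-\psi-\kappa x$.

With $s=xx'$, a generic level of $\cE_0$ is the elliptic curve $s^2=2x+2\cE_0x^2-\kappa x^4$. On it
\[
dS=-x(\psi+\kappa x)\,dx/s .
\]
So $S$ has at most simple poles, at the two points at infinity. By the Riemann--Roch theorem $S=c_1+c_2x$. Then $c_2s=-x(\psi+\kappa x)$, which is impossible because $s\notin\mathbb C(x)$.
\end{proof}

We can now give the complete list of integrals.

\begin{theorem}\label{t1}
Every algebraic integral of (\ref{gyl}) is a function of
\begin{enumerate}
\item[(i)] $\mathbf L$, if $\mu^{-2}$ is not a polynomial of degree at most two;
\item[(ii)] $\mathbf L$ and $\cE$, if $\mu^{-2}$ is such a polynomial but $\mu^{-1}$ is not affine;
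\item[(iii)] $\mathbf L$, $\cE$ and $\mathbf A$, if $\mu^{-1}$ is affine in $t$.
\end{enumerate}
The number of independent algebraic integrals is respectively three, four and five.
\end{theorem}
\begin{proof}
Expand a rational plane integral as $F=\sum_{i\ge j}L^iF_i$, with $F_i$ rational in $p$. By (\ref{DL}),
\[
DF_j=0,\qquad DF_{j+1}=-r^{-2}\partial_\varphi F_j .
\]
Here $\varphi$ is a parameter. By Lemmas~\ref{l4} and~\ref{l5}, $F_j=\Phi(\varphi,\cE_0)$, where $\cE_0$ is absent in case (i). If $\partial_\varphi\Phi\ne0$, then $-F_{j+1}/\partial_\varphi\Phi$ solves (\ref{G}) with $b=1$. By the same lemmas this happens only in case (iii). In that case the polar angle of $-\mathbf A$ is an integral $\varpi=\varphi+O(L)$, whose Taylor coefficients in $L$ are polynomial in $p$.

Subtract from $F$ the integral $L^j\Phi$, $L^j\Phi(\cE)$ or $L^j\Phi(\varpi,\cE)$, according to the case. What remains is a formal series of the same kind starting at a higher power of $L$, so the step can be repeated indefinitely. It follows that $dF\wedge dL$, $dF\wedge dL\wedge d\cE$ or $dF\wedge dL\wedge d\cE\wedge d\varpi$, respectively, vanishes to all orders in $L$. Being rational in $L$, this form vanishes identically. Finally, the listed integrals contain three, four and five independent ones, as in the autonomous problem (\ref{sub}).
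\end{proof}

The theorem extends to an extra force $\lambda(t)\mathbf r$ with analytic $\lambda$. The substitution in (\ref{sub}) with $\ddot y=\lambda y$ removes this force, and the three cases are then decided by $\kappa=\sigma^3(\ddot\sigma-\lambda\sigma)$. For two constant masses in a universe with scale factor $a(t)$ one has $\lambda=\ddot a/a$. An algebraic integral beyond $\mathbf L$ then exists if and only if $\ddot a/a$ is constant.

The word ``algebraic'' cannot be dropped. When $\mu$ is a nonconstant linear function of $t$, equation (\ref{gyl}) has further integrals built from Airy functions of the energy; this goes back to Gelfgat, see \cite{AT}. Theorem~\ref{t1} shows that no algebraic integral can replace them.

\section{Geodesic motion in the metric with variable mass}

Consider timelike geodesics of (\ref{vai}) in a plane, with $v$ as time. Put $q=ds/dv$, $L=\rho^2d\varphi/ds$ and $f=1-2M/\rho$. The normalization of the velocity and the geodesic equations give
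\[
\frac{d\rho}{dv}=\frac f2-\frac{q^2}{2}\Bigl(1+\frac{L^2}{\rho^2}\Bigr),\qquad
\frac{dq}{dv}=\frac{Mq}{\rho^2}-\frac{L^2q^3}{\rho^3},\qquad
\frac{d\varphi}{dv}=\frac{Lq}{\rho^2}.
\]
On a fixed mass shell the momenta are rational in $(q,L)$. The derivative along the motion is $D+Lq\rho^{-2}\partial_\varphi+O(L^2)$, where now
\[
D=\partial_v+\Bigl(\frac\epsilon2-\frac M\rho-\frac{q^2}{2}\Bigr)\partial_\rho+\frac{M}{\rho^2}\,q\,\partial_q
\]
with $\epsilon=1$. The value $\epsilon=0$ will arise as a scaling limit. The counterpart of (\ref{G}) is
\begin{equation}
DG=\frac{b}{q\rho^2},\qquad b\in\mathbb C.\label{GV}
\end{equation}
For $G=\sum_{k\le n}a_kq^k$ it reads
\begin{equation}
\partial_\rho a_{k-2}=2\partial_va_k+\Bigl(\epsilon-\frac{2M}{\rho}\Bigr)\partial_\rho a_k+\frac{2kM}{\rho^2}a_k-\frac{2b}{\rho^2}\,\delta_{k,-1}.\label{recV}
\end{equation}
In this section a dot denotes $d/dv$, $K$ consists of functions of $v$, and $\cP=K[\rho^{\pm1},q^{\pm1}]$. Lemmas~\ref{l7} and~\ref{l8} allow $\epsilon\in\{0,1\}$ and any nonzero $M\in K$.

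\begin{lemma}\label{l6}
For $\epsilon=1$, every solution of (\ref{GV}) rational in $q$ lies in $K(\rho,q)$.
\end{lemma}
\begin{proof}
As in Lemma~\ref{l1}, (\ref{recV}) gives $G\in K(\rho,\log\rho,q)$. The energy $E=(f+q^2)/(2q)$ satisfies $DE=-\dot M/(\rho q)$. Put $\rho=u^2$ and $q=E+W/u$, where $W=[2M+(E^2-1)u^2]^{1/2}$. Along radial geodesics,
\[
\frac{dv}{du}=\frac{-2u^3}{W(W+Eu)},\quad
\frac{dE}{du}=\frac{2\dot Mu^2}{W(W+Eu)^2},\quad
\frac{dG}{du}=\frac{-2b}{W(W+Eu)^2}.
\]
All three expressions are analytic at $u=0$. The logarithm is therefore excluded exactly as in Lemma~\ref{l1}.
\end{proof}

\begin{lemma}\label{l7}
If $A\in\cP$ is nonzero and divides $DA$, then $D(UA)=0$ for some unit $U=k(v)\rho^iq^j$.
\end{lemma}
\begin{proof}
Let $DA=\chi A$. As before, we may normalize the highest coefficient $a_n$ to $1$. Then $\chi=\chi_0+\chi_1q$ with $\chi_1=-\frac12\partial_\rho a_{n-1}$.

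In the grading $\deg\rho=2$, $\deg q=1$, the operator $D$ does not raise degrees. In the grading $\deg\rho=-2$, $\deg q=1$, it raises them by at most $4$. So $\chi$ is a combination of $q/\rho$, $1$, $\rho^{-1}$ and $\rho^{-2}$ over $K$. Being a derivative, $\chi_1$ vanishes. Then $\chi_0=nM\rho^{-2}-\frac12\partial_\rho a_{n-2}$ has no $\rho^{-1}$ term, so $\chi=k_0+k_2\rho^{-2}$ with $k_0,k_2\in K$.

Let $q^j$ be the lowest power of $q$ in $A$, and $\rho^i$ the lowest power of $\rho$ in its coefficient. The term $q^j\rho^{i-2}$ of $DA=\chi A$ gives $k_2=(j-i)M$. Since $Dq=Mq/\rho^2$, multiplication by $q^{i-j}\exp(-\int k_0\,dv)$ yields an integral.
\end{proof}

\begin{lemma}\label{l8}
Let $M$ be nonconstant and let $G\in\cP$ be a nonconstant solution of (\ref{GV}). Its highest term is $Qq^n$, with $n\ge1$ and $Q=CM^{-n/3}$. The function $Q$ is a polynomial in $v$ of degree at most $n$, and of degree less than $n$ if $\epsilon=1$.
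\end{lemma}
\begin{proof}
Let $n$ and $-n'$ be the highest and lowest exponents of $q$ in $G$. We first show that $n'\le\max(1,n)$. Suppose $n'\ge2$. The lowest power of $\rho$ in (\ref{recV}) with $k=-n'$ shows that $G$ contains the monomial $q^{-n'}\rho^{-n'}$. Thus in the grading $\deg\rho=-2$, $\deg q=1$, the top degree $w$ of $G$ is at least $n'$. The right side of (\ref{GV}) has degree $3<w+4$. So the top part of $G$ is annihilated by $-(M/\rho+q^2/2)\partial_\rho+M\rho^{-2}q\partial_q$. Its highest power of $q$ then has a coefficient independent of $\rho$, so this power is $q^w$. Hence $n'\le w\le n$.

If $n\le0$, it follows that $G=a_0+a_{-1}/q$. By (\ref{recV}), both coefficients are constant and $Ma_{-1}=-b$. Since $M$ is not constant, $a_{-1}=0$ and $G$ is constant. Therefore $n\ge1$ and $a_{-n-2}=0$.

Equation (\ref{recV}) gives $a_n=Q(v)$ and $a_{n-2}=2\dot Q\rho+P(v)-2nMQ/\rho$ for some $P$. By induction, for $j\ge0$,
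\[
a_{n-2j-2}=\frac{2^{j+1}Q^{(j+1)}}{(j+1)!}\,\rho^{j+1}+\frac{2^j}{j!}\bigl(P^{(j)}+\epsilon jQ^{(j)}\bigr)\rho^j+\text{lower powers of }\rho.
\]
Taking $j=n$ gives
\begin{equation}
Q^{(n+1)}=0,\qquad P^{(n)}=-\epsilon nQ^{(n)}.\label{term}
\end{equation}

Let $a_{k,j}$ be the coefficient of $\rho^j$ in $a_k$. The right side of (\ref{recV}) has no $\rho^{-1}$ term, so
\begin{equation}
\dot a_{k,-1}+(k-1)Ma_{k,1}=0.\label{res}
\end{equation}
For $k=n-2$ this reads $n\dot MQ+3M\dot Q=0$, that is, $Q=CM^{-n/3}$.

Now let $\epsilon=1$. Then $a_{n-4,1}=2(\dot P+\dot Q)$ and $a_{n-4,-1}=-2nMQ-2(n-2)MP+\text{const}$. Equation (\ref{res}) with $k=n-4$ becomes $3M\dot P+(n-2)\dot MP+2M\dot Q=0$, or
\[
3nQ\dot P-3(n-2)\dot QP+2nQ\dot Q=0 .
\]
If $\deg Q=n$, scale $G$ so that $Q=v^n+\cdots$. By (\ref{term}), $P=-nv^n+\cdots$. The coefficient of $v^{2n-1}$ on the left is then $-4n^2\neq0$, a contradiction.
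\end{proof}

\begin{lemma}\label{l9}
If $\epsilon=1$ and $M$ is nonconstant, every solution of (\ref{GV}) rational in $q$ is constant. In particular there is none with $b\ne0$.
\end{lemma}
\begin{proof}
Suppose there is a nonconstant solution. As in Lemma~\ref{l4}, Lemmas~\ref{l6} and~\ref{l7} let us take $G\in\cP$. The polynomial $Q$ of Lemma~\ref{l8} is nonconstant and has degree less than $n$. At a complex root $v_0$ of $Q$ we therefore have
\[
M=M_0z^{-\gamma}(1+O(z)),\qquad z=v-v_0,\qquad 0<\gamma<3 .
\]
By (\ref{recV}), the $a_{k,j}$ are again obtained by repeated quadratures. Near $v_0$ they are polynomials in $\log z$ with coefficients meromorphic in $z^{1/n}$. Put
\[
\beta=\frac{1-\gamma}{2},\qquad \theta=\frac{1+\gamma}{4},\qquad \delta=\frac{\gamma-3}{4}<0,
\]
and give $z,\rho,q,\log z$ the weights $1,\beta,-\theta,0$. The lowest part $D_*$ of $D$ has weight $-1$. It is the operator with $\epsilon=0$ and mass $M_0z^{-\gamma}$.

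The term $Qq^n$ starts at weight $n\delta/3<0$, while the right side of (\ref{GV}) has weight $\theta-2\beta>-1$. As in Lemma~\ref{l4}, we obtain an integral $z^wF(\xi,\eta)$ of $D_*$ with $w<0$. Here $\xi=\rho z^{-\beta}$, $\eta=qz^{\theta}$, and $F$ is a nonzero Laurent polynomial. It satisfies $XF=-wF$, where
\[
X=-\Bigl(\beta\xi+\frac{M_0}{\xi}+\frac{\eta^2}{2}\Bigr)\partial_\xi+\Bigl(\theta+\frac{M_0}{\xi^2}\Bigr)\eta\,\partial_\eta .
\]
Fix a point with $\xi^2=-M_0/\theta$ and $\eta^2=(3\gamma-1)\xi/2$. Both $X\xi/\xi$ and $X\eta/\eta$ vanish there. The linearization of $X$ has trace $\delta$ and determinant $\theta(3\gamma-1)$.

Since $w\ne0$, $F$ is not a monomial. Let $h\in\mathbb C[\xi,\eta]$ be an irreducible factor of $F$ other than $\xi$ and $\eta$. By Lemma~\ref{l7}, some $\tilde h=\xi^i\eta^jh$ satisfies $X\tilde h=\nu\tilde h$ with $\nu$ constant. Lemma~\ref{l8} applies to the integral $z^{-\nu}\tilde h$. Its highest term is $Cz^{\gamma d/3}q^d$ with $d\ge1$, and
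\[
\gamma d/3\ \text{ is a positive integer},\qquad \nu=-d\delta/3>0 .
\]
The ratio $Xh/h$ is holomorphic at the chosen point and equals $\nu$ there. The lowest Taylor term of $h$ is thus an eigenvector of the linearized field with eigenvalue $\nu$. So $\nu$ is a combination of the two eigenvalues with non-negative integer coefficients.

If $\gamma\ge\frac13$, both eigenvalues have non-positive real part, contradicting $\nu>0$. If $\gamma<\frac13$, the point is a saddle, and $\nu=\lambda_+$ as in Lemma~\ref{l4}. The characteristic equation becomes
\[
d(d+3)(3-\gamma)^2=36(1+\gamma)(1-3\gamma).
\]
The right side is less than $36$. The left side exceeds $36$, because $d\ge3/\gamma>9$.
\end{proof}

\begin{theorem}\label{t2}
Let $M(v)$ be nonconstant. Every algebraic integral of timelike geodesic motion in (\ref{vai}) is a function of $H=g^{\mu\nu}p_\mu p_\nu$ and $\mathbf L$. Every Killing tensor, of any rank and on any connected open set, is a polynomial in the metric and the three rotational Killing vectors. The Hamilton--Jacobi equation for massive particles is not completely separable in any system of spacetime coordinates.
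\end{theorem}
\begin{proof}
Restrict a rational integral to a generic mass shell and plane, and expand it as $\sum L^iF_i$. Suppose $F_j$ is the first nonconstant coefficient. Then $DF_j=0$, so by Lemma~\ref{l9} $F_j$ depends only on $\varphi$. The next order gives $DF_{j+1}=-q\rho^{-2}\partial_\varphi F_j$. Direct differentiation shows that
\[
D\frac{2}{q\rho}=\frac{q}{\rho^2}-\frac{1}{q\rho^2}.
\]
So for fixed $\varphi$ the function $F_{j+1}+2\partial_\varphi F_j/(q\rho)$ solves (\ref{GV}) with $b=-\partial_\varphi F_j$. Lemma~\ref{l9} forces $\partial_\varphi F_j=0$, a contradiction. All coefficients are constant, which proves the first claim.

Let the integral be polynomial in the momenta. Fix $v$, $\rho$ and $p_\rho\ne0$, and eliminate $p_v$ using $H=-2p_vp_\rho-fp_\rho^2-\mathbf L^2/\rho^2$. The integral becomes a polynomial in $H$ whose coefficients are polynomial in the angular momenta. By the first claim these coefficients are constant along great circles, so they are sums of Killing tensors of the round sphere. Killing tensors of a space of constant curvature are polynomials in its Killing vectors \cite{Th}. Hence the integral is a polynomial in $H$ and $\mathbf L$ on this slice, and by the first claim everywhere.

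Complete separation would give four independent commuting integrals of degree at most two in the momenta \cite{KM}. The functions of $H$ and $\mathbf L$ contain at most three.
\end{proof}

Thus the separation of variables found in \cite{AM} characterizes the metric (\ref{R}) within the family (\ref{vai}). We have not treated a variable mass at finite $c$, that is, the Vaidya--anti-de~Sitter metric, or laws that are smooth but not analytic.

As an example, take a star that loses mass by any nonconstant analytic law, however slowly. By Theorem~\ref{t2}, the energy of an orbiting body has no exactly conserved algebraic replacement. For constant mass the circular orbits $\rho=\text{const}$ are exact, and their coordinate radius $r=c\rho t/R$ grows linearly, as found in \cite{AM}. Since the metric is static, the round-trip light time between the central body and such an orbit is constant in proper time. This growth of $r$ therefore does not contribute to the recession of the Moon measured by laser ranging.

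\end{document}
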